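\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{model}[lemma]{Model}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\widehat{\operatorname{ev}}}

\title{\bf Feasible higher-order approximation and nearly root-$N$ inference under long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
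\maketitle

\begin{abstract}
\noindent
Let $X_n=G(\xi_n)$, where $\xi$ is a Gaussian sequence whose covariances decay like $k^{-D}$. For Hermite rank $m<1/D$, the sample mean and the empirical distribution function converge at the rate $N^{-mD/2}$. Subtracting the long-range dependent terms of the Hermite expansion restores the rate $N^{-1/2}$, but these terms are not observed. We determine how much of this correction can be recovered from the data when $G$, $m$, $D$ and the covariances are unknown. We assume that the covariances have an asymptotic expansion, as they do for fractional Gaussian noise and FARIMA processes. For $m\geq2$, all of it can be recovered: a reweighted empirical distribution function has uniform error $N^{-1/2+\eps}$, and the exponent $1/2$ is minimax optimal. For $m=1$, a single scalar cannot be recovered. The marginal distribution then lies within $N^{-1/2+\eps}$ of an observable curve, at a position that is exactly standard normal. This gives confidence bands whose width has the optimal order and whose coverage error is $O(N^{(D-1)/2+\eps})$, a rate that improves as the dependence grows stronger.
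\end{abstract}

\section{Introduction}\label{se:intro}

Suppose that $X_1,\dots,X_N$ are observations of a stationary sequence $X_n=G(\xi_n)$. The $\xi_n$ are standard Gaussian, and their autocovariances $\gamma(k)$ decay like $k^{-D}$ with $0<D<1$, so that the Hurst parameter is $H=1-D/2$. Write $F$ for the marginal distribution function and $F_N$ for its empirical version. An expansion in Hermite polynomials $H_l$ gives
\begin{equation}\label{eq:expansion}
F_N(x)-F(x)=\sum_{1\leq l<1/D}\frac{J_l(x)}{l!}\,\bar H_l+R_N(x),
\qquad \bar H_l=\frac1N\sum_{n=1}^NH_l(\xi_n),
\end{equation}
with $J_l(x)=\E[\ind\{X_0\leq x\}H_l(\xi_0)]$. The variable $\bar H_l$ has order $N^{-lD/2}$. The index $m$ of the first non-vanishing term is the Hermite rank, and this term determines the limit distribution \citep{DT}. The same holds for sample means \citep{DM,Taqqu79}. The resulting rates can be very slow. For $H=0.95$ they are $N^{-0.05}$ in rank one and $N^{-0.1}$ in rank two.

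The remainder behaves much better. If $1/D$ is not an integer, $\sqrt N R_N$ has a Gaussian limit. This was shown by \citet{KS} for Gaussian data, and by \citet{BD} for subordinated data and the sequential empirical process. Betken and D\"uker proposed subtracting the sum in \eqref{eq:expansion} from $F_N$, which produces confidence intervals of length $N^{-1/2}$ for every $H$. Computing the sum requires $G$ and the latent variables $\xi_n$. Since $G$ determines $F$, these are oracle intervals. This paper asks which part of the sum can be recovered from the observations alone.

An example suggests that a substantial part can. Let $X_n=\theta+H_2(\xi_n)$, with $\gamma$ known and $D<1/2$. The sample mean is $\theta+\bar H_2$ and has an error of order $N^{-D}$. The product formula for Hermite polynomials gives
\[
\frac1N\sum_{n=1}^{N-k}X_nX_{n+k}=V+4\gamma(k)\bar H_2+2\gamma(k)^2+O_P(N^{-1/2}),
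\]
where the random variable $V$ does not depend on $k$. Comparing two lags reveals $\bar H_2$, and hence $\theta$, up to $O_P(N^{-1/2})$. The difficulty is to do this when $G$ is an unknown measurable function, $\gamma$ is unknown too, and arbitrarily many terms of \eqref{eq:expansion} are present.

We answer the question for covariances that admit an asymptotic expansion. The answer has two parts.
\begin{itemize}
\item \emph{In every rank $m\geq2$, the whole correction is observable.} We construct weights $W_n$ such that $N^{-1}\sum_nW_n\ind\{X_n\leq x\}$ estimates $F$ uniformly with error $N^{-1/2+\eps}$, and likewise for the mean. The exponent $1/2$ is optimal. Thus the sample mean and the empirical distribution function miss the minimax rate by a power of $N$ in all the cases where they have a non-Gaussian Hermite limit.
\item \emph{In rank one, everything is observable except the latent sample mean.} Here the rate $N^{-D/2}$ cannot be improved. However, we construct a curve $z\mapsto\widehat F_z$ from the data such that $\|\widehat F_Z-F\|_\infty\leq N^{-1/2+\eps}$ for an exactly standard normal variable $Z$. This yields confidence bands for $F$, and intervals for its quantiles, with coverage error $O(N^{1/2-H+\eps})$.
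\end{itemize}
One procedure covers both cases, and it does not need to be told the rank.

Expansions such as \eqref{eq:expansion} are also known for linear processes \citep{HH96}, and \citet{BH} recently obtained the version for partial sums under a finite variance assumption only. These results describe the correction terms but do not estimate them. Inference under Gaussian subordination has largely relied on block resampling; see \citet{HJL}, \citet{BTZ}, \citet{BT17}, \citet{BW} and \citet{ZLN}. Such methods approximate the law of a given statistic, so the resulting intervals inherit its rate. For Gaussian data, the efficient location estimators of \citet{Adenstedt} and \citet{Dahlhaus} improve on the sample mean by a constant factor.

The closest precedent concerns the Rosenblatt process. \citet{TV} showed that the fluctuation of its quadratic variation reproduces its terminal value. \citet{CKM} used this to estimate the drift of a Rosenblatt-driven differential equation consistently on a bounded time interval. The idea that second-order statistics expose a second-chaos term, which underlies the example above, comes from these papers. They treat a parametric model with noise in a single chaos. We are not aware of an earlier estimator that improves on the rate $N^{-mD/2}$ for an unknown transformation $G$.

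Section~\ref{se:prelim} fixes the model, and Section~\ref{se:HOA} rewrites \eqref{eq:expansion} in a form suited to estimation. Section~\ref{se:main} states the main theorem and the lower bounds. Confidence intervals are the subject of Section~\ref{se:CI}, and Section~\ref{se:conclusion} discusses the limitations of the results. The construction and all proofs are in Appendices~\ref{app:main}--\ref{app:CI}.

\section{Preliminaries}\label{se:prelim}

\subsection{Setting}

\begin{model}\label{model}
We observe $X_n=G(\xi_n)$, where $G:\RR\to\RR$ is measurable and $(\xi_n)_{n\in\ZZ}$ is a stationary Gaussian sequence with mean zero and variance one. There are $D\in(0,1)$, $c_0>0$, real numbers $c_1,c_2,\dots$ and constants $K_j\geq1$ such that
\begin{equation}\label{eq:cov}
\Big|\gamma(k)-\sum_{i<j}c_ik^{-D-i}\Big|\leq K_jk^{-D-j},\qquad |c_{j-1}|\leq K_j,\qquad j,k\geq1 .
\end{equation}
\end{model}

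\begin{example}
Condition \eqref{eq:cov} holds for fractional Gaussian noise and for stationary invertible FARIMA processes with long memory. It is preserved, after standardization, when we add an independent Gaussian sequence whose covariances decay faster than every power.
\end{example}

The function $G$, the exponent $D$ and the coefficients $c_i$ are unknown. We only assume that an integer $p\geq1/D$ is given, which amounts to an upper bound on $H$. Throughout,
\[
\delta=N^{-D/2},\qquad\text{so that}\qquad \delta^p\leq N^{-1/2}.
\]

\subsection{Gaussian subordination}

For a function $f$ with $\E f(X_0)^2<\infty$, let $J_l(f)=\E[f(X_0)H_l(\xi_0)]$. The Hermite rank of $f\circ G$ is the least $l\geq1$ with $J_l(f)\neq0$.

Our weights are computed from $Y_n=h(X_n)$, where $h$ is a function chosen by the statistician. We write $m$ for the Hermite rank of $h\circ G$. For estimating the mean, the natural choice is $h(x)=x$. For estimating $F$, one can take $h(x)=\exp(t\arctan x)$. For all but finitely many $t\in[0,1]$, this makes $m$ equal to the rank in \eqref{eq:expansion}. Indeed, $J_l(x)$ vanishes for all $x$ if and only if $\E[H_l(\xi_0)\mid X_0]=0$, and then $J_l(h)=0$. Otherwise $t\mapsto J_l(h)$ is the Laplace transform of a non-zero, compactly supported signed measure, and so has finitely many zeros in $[0,1]$.

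\begin{definition}\label{def:regular}
A family of pairs $(\gamma,G)$ is \emph{regular of rank $m$} if there are $\kappa>0$ and $K_1,K_2,\dots$ such that every member satisfies \eqref{eq:cov} and
\[
\frac1p\leq D\leq\frac{1-\kappa}{m},\qquad c_0\geq\kappa,\qquad \|Y_0\|_q\leq K_q\quad(q\geq1),
\]
\[
J_1(h)=\dots=J_{m-1}(h)=0,\qquad |J_m(h)|\geq\kappa .
\]
\end{definition}

Any single model in which $mD<1$ and $Y_0$ has all moments is a regular family. Note that $m<p$. If $m=1$, we assume that $J_1(h)>0$. This can be arranged by replacing $(\xi,G)$ with $(-\xi,G(-\,\cdot))$, which leaves the data unchanged. We call $f$ \emph{admissible} if $\|f(X_0)\|_q\leq K_q$ for all $q$. Indicator functions are admissible.

An event holds \emph{with overwhelming probability} (w.o.p.) if the probability of its complement decays faster than every power of $N$, uniformly over the family and over admissible $f$. We write $V\prec v$, or $V=O_\prec(v)$, if $|V|\leq N^sv$ w.o.p.\ for every $s>0$. This is the case if $\|V\|_q\leq C_qv\log N$ for all $q$. Such bounds are preserved by maxima over polynomially many variables.

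We use hypercontractivity in the following form \citep[Chapter~5]{Janson}. For $q\geq2$, we have $\|H_l(\xi_0)\|_q\leq(q-1)^{l/2}\sqrt{l!}$, and every polynomial $V$ of degree $l$ in jointly Gaussian variables satisfies $\|V\|_q\leq C_{q,l}\|V\|_2$.

\section{Higher-order approximation}\label{se:HOA}

Let $A$ be a function of finitely many coordinates of $\xi$, and let $A_n$ be its translate by $n$ time steps. The \emph{symbol} of $A$ is
\[
a(u)=\E A(\xi+\sqrt{c_0}\,u),
\]
where the same number is added to every coordinate. The factor $\sqrt{c_0}$ is a convenient normalization. The symbol of $f(X_0)$ is
\begin{equation}\label{eq:gf}
g_f(u)=\E f\big(G(\xi_0+\sqrt{c_0}\,u)\big)=\sum_{l\geq0}\frac{c_0^{l/2}J_l(f)}{l!}\,u^l .
\end{equation}
This is the function behind the power rank of \citet{HH97}; see also \citet{BT18}. We abbreviate $g=g_h$, and write $F_u(x)$ for $g_f(u)$ with $f=\ind_{(-\infty,x]}$. Thus $F_0=F$.

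Define a random linear functional on smooth functions by
\[
\Lambda(a)=\sum_{0\leq j<1/D}\frac{a^{(j)}(0)}{j!}\,\mu_j,\qquad \mu_j=c_0^{-j/2}\bar H_j .
\]
In this notation, \eqref{eq:expansion} says that the sample mean of $f(X_n)$ is close to $\Lambda(g_f)$, whereas the target is $g_f(0)$. We shall see that the same functional governs the averages of products of observations. The data therefore provide approximate values of $\Lambda$ on many functions, and the task is to extract from them the evaluation at a point.

For $j<1/D$ we have $\E\mu_j^2\leq C\delta^{2j}\log N$, so $\mu_j\prec\delta^j$ by hypercontractivity. Let $u_*\prec\delta$, and let $a$ have derivatives up to order $p$ bounded by a constant on $[-1,1]$. Both may be random. Taylor's formula gives
\begin{align}
\Lambda(a)-a(u_*)&\prec\delta, \label{eq:L1}\\
\Lambda(a)&\prec\delta^p\leq N^{-1/2}\qquad\text{if $a^{(j)}(u_*)=0$ for all $j<p$}. \label{eq:L2}
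\end{align}
For \eqref{eq:L2}, note that $|a^{(j)}(0)|\leq C|u_*|^{p-j}$.

\section{Main result}\label{se:main}

\subsection{Statement}

\begin{theorem}\label{th:main}
Let $0<\eps<1/2$. There are weights $W_1(z),\dots,W_N(z)$, polynomials in a real variable $z$ whose coefficients are computed from $Y_1,\dots,Y_N$, $\eps$ and $p$ alone, such that
\[
\widehat F_z(x)=\frac1N\sum_{n=1}^NW_n(z)\,\ind\{X_n\leq x\}
\]
has the following properties on every regular family of rank $m$.
\begin{enumerate}
\item[(a)] If $m\geq2$, then w.o.p.\ the weights do not depend on $z$, and
\[
\sup_{x}|\widehat F_0(x)-F(x)|\leq N^{-1/2+\eps}.
\]
\item[(b)] If $m=1$, let $\sigma^2=\Var\mu_1$ and $Z=-\mu_1/\sigma$, so that $Z$ is standard normal. Then w.o.p.
\[
\sup_{|z|\leq\log N}\ \sup_x\big|\widehat F_z(x)-F_{\sigma(z-Z)}(x)\big|\leq N^{-1/2+\eps}.
\]
In particular, $\sup_x|\widehat F_Z(x)-F(x)|\leq N^{-1/2+\eps}$ w.o.p.
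\end{enumerate}
For every admissible $f$, the average $N^{-1}\sum_nW_n(z)f(X_n)$ satisfies the same bounds, with target $\E f(X_0)$ in (a) and $g_f(\sigma(z-Z))$ in (b).
\end{theorem}

The next theorem shows that the rates are optimal, and that the assumptions on the rank and on the covariances cannot simply be dropped. We say that a parameter \emph{cannot be estimated faster than} $v_N$ on a family if, for some $c>0$ and all large $N$, every estimator has error at least $cv_N$ with probability at least $1/4$ under some member of the family.

\begin{theorem}\label{th:lower}
Let $\gamma_0$ be the autocovariance function of fractional Gaussian noise with $H=1-D/2$.
\begin{enumerate}
\item[(a)] Let $\gamma=\gamma_0$, and let $f\circ G$ be square integrable with Hermite rank $l$. On the family $\{G(\cdot+u):|u|\leq\delta\}$, the parameter $\E f(X_0)$ cannot be estimated faster than $N^{-lD/2}$.
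\item[(b)] Let $\gamma=\gamma_0$, $h(x)=x$ and $mD<1$. There is a regular family of rank $m$, with $\{0,1\}$-valued $G$, on which $\E X_0=1-F(0)$ cannot be estimated faster than $N^{-1/2}$.
\item[(c)] Let $D<1/2$. Consider $X_n=s\xi_n^2$ with $1\leq s\leq2$, where instead of \eqref{eq:cov} we only require $|s\gamma(k)/\gamma_0(k)-1|\leq1/\log(2+k)$ for $k\geq1$. On this family, $\E X_0$ cannot be estimated faster than $N^{-D}/\log N$.
\end{enumerate}
In each case, a confidence interval with coverage at least $1-\alpha>1/2$ on the family has, under some member, length of at least the stated order with probability bounded away from zero.
\end{theorem}

Small shifts of a regular model of rank one form a regular family. The two theorems therefore determine the minimax rate over regular families:
\[
N^{-D/2}\quad\text{for } m=1,\qquad\qquad N^{-1/2+o(1)}\quad\text{for every } m\geq2 .
\]

\begin{remark}\label{rem:instability}
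For $l\geq2$, the non-zero shifts in Theorem~\ref{th:lower}(a) have rank one and a very small first coefficient. This is the instability of ranks studied by \citet{BT18}. It shows that no estimator can achieve the gain of Theorem~\ref{th:main}(a) uniformly across ranks. The gain is uniform over each regular family, in which $G$ is otherwise arbitrary. If $G$ is even, as for functions of $|\xi_n|$, the condition $J_1(h)=0$ holds by symmetry.
\end{remark}

\subsection{Outline of the proof}

The proof of Theorem~\ref{th:main} has four steps.
\begin{enumerate}
\item The average of a product of observations at distinct lags up to $T$ equals $\Lambda$ applied to its symbol, up to an error $\sqrt{T/N}$ (Lemma~\ref{le:average}).
\item Suppose that two statistics have symbols $a$ and $\tilde a$. Their product at a large distance $k$ has a symbol that expands in the powers $k^{-lD-j}$, and the coefficient of $k^{-lD}$ is $a^{(l)}\tilde a^{(l)}/l!$ (Lemma~\ref{le:two}). For $l\leq m$, the inequality $lD<1$ prevents this power from coinciding with any other. Richardson extrapolation in $k$ therefore isolates it. Repeating the operation on separated scales, we can estimate $\Lambda$ on all functions built from $g$ and $g_f$ by the rule $(a,\tilde a)\mapsto a^{(l)}\tilde a^{(l)}$.
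\item If $m\geq2$, then $(g^{(m-1)})^2$ has a non-degenerate minimum at zero. Hence
\[
\mathcal Ea=\big((g^{(m-1)})^2\big)'\,a'
\]
is, to leading order, a multiple of the Euler operator $u\,d/du$. This operator acts on symbols as the number operator acts on Wiener chaos. A polynomial in $\mathcal E$ removes the Taylor coefficients of orders $1,\dots,p-1$ and preserves the constant. Applied to $g_f$, it gives a function on which $\Lambda$ takes the value $g_f(0)$ up to $N^{-1/2}$. By Step~2, this value is observable.
\item If $m=1$, there is no such critical point to mark the origin. The same device evaluates functions at the point where $g$ equals the sample mean $\bar Y$. From there we reconstruct $g_f$ in coordinates centred at $\mu_1$. Only the Gaussian variable $\mu_1$ remains unknown.
\end{enumerate}

\section{Confidence intervals}\label{se:CI}

\subsection{Confidence bands for the marginal distribution}

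Fix $\alpha\in(0,1)$. Let $z_*$ be the standard normal $(1-\alpha/2)$-quantile, put $\varrho=N^{-1/2+\eps}$, and define
\[
F^-(x)=\min_{|z|\leq z_*}\widehat F_z(x)-\varrho,\qquad
F^+(x)=\max_{|z|\leq z_*}\widehat F_z(x)+\varrho .
\]

\begin{corollary}\label{co:band}
Consider a regular family of rank $m$.
\begin{enumerate}
\item[(a)] If $m\geq2$, then w.o.p.\ the band $[F^-,F^+]$ contains $F$ and has width $2N^{-1/2+\eps}$.
\item[(b)] If $m=1$, then w.o.p.\ the band has width at most $C\delta+4\varrho$. It contains $F$ with probability at least $1-\alpha-O(N^{-1})$, uniformly over the family. For each member of the family,
\[
\PP\big(F^-(x)\leq F(x)\leq F^+(x)\text{ for all }x\big)=1-\alpha+O(N^{1/2-H+\eps}).
\]
The same equality holds for the coverage at a single point $x$ with $J_1(x)\neq0$.
\end{enumerate}
\end{corollary}

\subsection{Confidence intervals for quantiles}

For $\tau\in(0,1)$, let $q_\tau=F^{-1}(\tau)$ and
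\[
I_\tau=\big[\inf\{x:F^+(x)\geq\tau\},\ \inf\{x:F^-(x)\geq\tau\}\big].
\]
These intervals contain all quantiles simultaneously whenever the band contains $F$.

\begin{corollary}\label{co:quantile}
Consider a fixed member of a regular family of rank $m$.
\begin{enumerate}
\item[(a)] If $m\geq2$ and $F'(q_\tau)>0$, then w.o.p.\ $I_\tau$ contains $q_\tau$ and has length $O(N^{-1/2+\eps})$.
\item[(b)] If $m=1$, $F$ is continuous at $q_\tau$ and $J_1(q_\tau)\neq0$, then $\PP(q_\tau\in I_\tau)=1-\alpha+O(N^{1/2-H+\eps})$.
\end{enumerate}
\end{corollary}

\subsection{Discussion}

For $m\geq2$, the band matches the length of the oracle intervals of \citet{BD} up to a factor $N^\eps$. No quantile of a Hermite distribution is needed.

For $m=1$, Theorem~\ref{th:lower}(a) shows that the oracle length is out of reach for any valid procedure. This covers every strictly monotone $G$. What the higher-order terms improve in this case is the accuracy of the coverage. The first-order approximation neglects a term of relative order $N^{H-1}$, while Corollary~\ref{co:band} has error $N^{1/2-H+\eps}$. For $H=0.95$, these are $N^{-0.05}$ and $N^{-0.45+\eps}$. For $\eps<H-1/2$, the width of the band has the optimal order $\delta$.

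\section{Conclusion and Discussion}\label{se:conclusion}

In Model~\ref{model}, the only long-range dependent term that limits the rate of estimation of a marginal distribution is the first one. The terms responsible for non-Gaussian limits can be recovered from the serial structure of the sample.

The results have three limitations. First, they lose a factor $N^\eps$, and we do not know whether an exact root-$N$ rate is possible for arbitrary measurable $G$. Second, \eqref{eq:cov} is stronger than regular variation. Theorem~\ref{th:lower}(c) shows that regular variation alone is not enough, but the optimal rate under a finite expansion remains open. Third, our tuning parameters are chosen to make the proof short. They lead to very large constants, and we make no claim about performance at moderate sample sizes.

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

Fix a regular family. Constants may depend on the family, on $\eps$ and on $p$, and $N$ is taken large. For functions of $u$, the notation $O(\cdot)$ refers to the norm of $C^\nu[-1,1]$ for every fixed $\nu$. Put
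\[
r=3p,\quad \beta=\frac{\eps}{24p^2},\quad b=\lceil N^\beta\rceil,\quad M=\lceil p(r^2+1/\beta)\rceil,\quad \eta=b^{r^2+r}N^{-1/2}.
\]
Then
\begin{equation}\label{eq:tuning}
\eta\leq CN^{-1/2+\eps/2},\qquad b^{r^2-MD}\leq N^{-1},\qquad b^2\big(\delta+\sqrt{b/N}\big)\leq N^{-c}
\end{equation}
for some $c>0$. If a step below is undefined for the given data, we set all weights equal to one. The proof shows that w.o.p.\ this does not happen.

For $0\leq l\leq m$, define the extrapolation polynomial
\[
Q_{l,d}(y)=\prod_{\substack{0\leq l',j<M\\(l',j)\neq(l,0)}}\frac{y-2^{-l'd-j}}{2^{-ld}-2^{-l'd-j}}=\sum_{0\leq i<M^2}\omega_{l,i}(d)\,y^i .
\]
For $1/(2p)\leq d\leq(1-\kappa/2)/m$, the denominators are bounded away from zero. Indeed, $|l'd+j-ld|\geq1/(2p)$ if $j=0$, and $l'd+j-ld\geq\kappa/2$ if $j\geq1$. Hence the $\omega_{l,i}$ and their derivatives are bounded on this interval. It contains a neighbourhood of $D$ of fixed size.

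\subsection{The rank and the memory parameter}

A test for Hermite rank one was proposed by \citet{BMG}. We need the exact value of the rank, together with an accurate estimate of $D$.

\begin{lemma}\label{le:mD}
There are estimators $\hat m$ and $\hat D$, computed from $Y_1,\dots,Y_N$, $\eps$ and $p$, such that $\hat m=m$ w.o.p.\ and $\hat D-D\prec b^{3/2}N^{-1/2}$.
\end{lemma}

\begin{proof}
\emph{The rank.} Let
\[
\Gamma_2(k)=\frac1N\sum_{n\leq N-k}(Y_n-\bar Y)(Y_{n+k}-\bar Y),\qquad
\Gamma_4=\frac1N\sum_{n\leq N-3b}\ \prod_{i=0}^3(Y_{n+ib}-\bar Y).
\]
By \eqref{eq:single} and \eqref{eq:L1}, $\bar Y-\E Y_0\prec\delta$. By Lemma~\ref{le:average} and \eqref{eq:L1}, the statistics $\Gamma_2(b)$, $\Gamma_2(2b)$ and $\Gamma_4$ then differ from the corresponding centred moments by $O_\prec(\delta+\sqrt{b/N})$. By \eqref{eq:tuning}, this is smaller than $b^{-2mD}$ by a power of $N$.

Write $J_l=J_l(h-\E Y_0)$, so that $J_l=0$ for $0\leq l<m$. The second moments are
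\[
\sum_{l\geq m}\frac{J_l^2}{l!}\gamma(k)^l=\frac{c_0^mJ_m^2}{m!}\,k^{-mD}\big(1+O(k^{-D})\big).
\]
Taylor's formula at $\Sigma=I$ in Lemma~\ref{le:smooth} shows that the fourth moment is
\[
\sum_e\ \prod_{0\leq i<j\leq3}\frac{\gamma((j-i)b)^{e_{ij}}}{e_{ij}!}\ \prod_{i=0}^3J_{d_i}+O(b^{-(2m+1)D}).
\]
The sum runs over multigraphs $e$ without loops on four vertices with at most $2m$ edges, and $d_i$ is the degree of vertex $i$. A term vanishes unless all degrees equal $m$. This forces $e_{01}=e_{23}$, $e_{02}=e_{13}$ and $e_{03}=e_{12}$. Hence w.o.p.
\[
\frac{\Gamma_4}{\Gamma_2(b)^2}=\sum_{i_1+i_2+i_3=m}\binom{m}{i_1,i_2,i_3}^24^{-Di_2}3^{-Di_3}+o(1).
\]
As $mD<1$, the sum lies in $[S_m/4,S_m]$, where $S_l=\sum_{i_1+i_2+i_3=l}\binom{l}{i_1,i_2,i_3}^2$. We have $S_l=\E|\zeta_1+\zeta_2+\zeta_3|^{2l}$ for independent $\zeta_i$ uniform on the unit circle. So $(S_l)$ is log-convex, and $S_{l+1}/S_l\geq S_2/S_1=5$ for $l\geq1$. Therefore
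\[
\hat m=\min\{l\geq1:\Gamma_4/\Gamma_2(b)^2\leq1.1\,S_l\}
\]
equals $m$ w.o.p. From now on, $\hat m$ is used wherever the construction refers to $m$.

\emph{The memory parameter.} The initial estimator $D_0=m^{-1}\log_2(\Gamma_2(b)/\Gamma_2(2b))$ satisfies $|D_0-D|\leq N^{-c}$ w.o.p. To improve it, put
\[
\widehat C(k)=\frac1N\sum_{n\leq N-k}Y_nY_{n+k},\qquad
V_\nu(d)=\sum_i\omega_{m,i}(d)\,\widehat C(2^{i+\nu}b),\quad\nu=0,1 .
\]
By Lemmas~\ref{le:two} and~\ref{le:average}, uniformly for $d$ near $D$,
\[
V_\nu(d)=\sum_{l,j<M}\Lambda(\psi_{l,j})\,(2^\nu b)^{-lD-j}\,Q_{m,d}(2^{-lD-j})+O_\prec(\sqrt{b/N}).
\]
Here $\psi_{l,j}$ is a bounded multiple of $(g^{(l)})^2$, and $\psi_{m,0}=(g^{(m)})^2/m!$.

For $(l,j)=(m,0)$, both $\Lambda(\psi_{m,0})$ and $Q_{m,d}(2^{-mD})$ are bounded away from zero w.o.p. For all other pairs, $Q_{m,d}(2^{-lD-j})=O(|d-D|)$, and this factor is zero if $l=0$. If $1\leq l<m$, then $\psi_{l,j}(0)=0$, so w.o.p.\ $|\Lambda(\psi_{l,j})|\leq b^{-2}\leq b^{-(m+1)D}$ by \eqref{eq:L1} and \eqref{eq:tuning}. The remaining pairs have $lD+j\geq(m+1)D$. Thus
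\[
V_\nu(d)=\Lambda(\psi_{m,0})\,Q_{m,d}(2^{-mD})\,(2^\nu b)^{-mD}\Big(1+O(b^{-D}|d-D|)+O_\prec(b^{3/2}N^{-1/2})\Big).
\]
The map $\Theta(d)=m^{-1}\log_2(V_0(d)/V_1(d))$ therefore satisfies
\[
|\Theta(d)-D|\leq Cb^{-D}|d-D|+O_\prec(b^{3/2}N^{-1/2}),
\]
uniformly near $D$. Let $\hat D$ be the result of applying $\Theta$ to $D_0$ a total of $M$ times. Since $b^{-MD}\leq N^{-1}$, the claim follows.
\end{proof}

\subsection{Estimation of the functional $\Lambda$}

An \emph{expression} is built from the letters $g$ and $g_f$ by forming brackets $[a,\tilde a]_l$ with $0\leq l\leq m$. It represents a function of $u$ through the rule
\[
[a,\tilde a]_l=a^{(l)}\tilde a^{(l)} .
\]
We only use expressions with at most $r$ letters. By Lemma~\ref{le:smooth}, the functions they represent are $O(1)$. Letters have depth zero, and the depth of a bracket exceeds the larger depth of its arguments by one.

To each expression $a$ we attach a statistic $A$ depending on a parameter $d$. The letters $g$ and $g_f$ correspond to $Y_0$ and $f(X_0)$. If $a$ and $\tilde a$ correspond to $A$ and $\tilde A$, and $[a,\tilde a]_l$ has depth $\nu$, then this bracket corresponds to
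\begin{equation}\label{eq:bracket}
l!\,b^{\nu ld}\sum_{i<M^2}\omega_{l,i}(d)\,A_0\,\tilde A_{2^ib^\nu}.
\end{equation}
By induction, a statistic of depth $\nu$ is a linear combination of boundedly many products, each with at most $r$ factors. The lags within a product are distinct multiples of $b$ in $[0,Cb^\nu]$ and do not depend on $d$. There are fewer than $r$ brackets, and each contributes a factor of at most $Cb^r$. So the coefficients are $O(b^{r^2})$, and their derivatives in $d$ are $O(b^{r^2}\log N)$.

Let $T$ be the largest lag in $A$, and define
\[
\widehat\Lambda(a)=\frac1N\sum_{n\leq N-T}A_n,\qquad\text{computed with } d=\hat D .
\]
We set $\widehat\Lambda(1)=1$ and extend $\widehat\Lambda$ linearly to formal linear combinations of expressions.

\begin{lemma}\label{le:Lambda}
Every expression $a$ with at most $r$ letters satisfies $\widehat\Lambda(a)-\Lambda(a)\prec\eta$.
\end{lemma}

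\begin{proof}
First take $d=D$. We show by induction on the depth that the symbol of $A$ is $a+O(N^{-1})$. For letters, it is exactly $a$.

Consider \eqref{eq:bracket}, and apply Lemma~\ref{le:two} to each pair of products in $A$ and $\tilde A$, with $k=2^ib^\nu$ and span $Cb^{\nu-1}$. Summation against $\omega_{l,i}(D)$ multiplies the term with exponent $l'D+j$ by $Q_{l,D}(2^{-l'D-j})$. This is one for $(l',j)=(l,0)$ and zero otherwise. By bilinearity, the symbol of \eqref{eq:bracket} is the product of the $l$th derivatives of the symbols of $A$ and $\tilde A$, up to $O(b^{r^2-MD})=O(N^{-1})$. This completes the induction.

Lemma~\ref{le:average}, applied to each product, now shows that the average of $A_n$ differs from $\Lambda(a)$ by $O_\prec(b^{r^2+r/2}N^{-1/2})$. All products are $O_\prec(1)$, uniformly in $n$. By Lemma~\ref{le:mD}, replacing $D$ with $\hat D$ changes the average by $O_\prec(b^{r^2+3/2}N^{-1/2})$. Both errors are $O_\prec(\eta)$.
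\end{proof}

\subsection{Evaluation at a point}

We define a point $u_*$, an operator $\mathcal Ea=e\,a'$ and a function $w$ as follows.
\begin{itemize}
\item If $m\geq2$, let $u_*=0$ and
\[
\mathcal Ea=\big[a,[g,g]_{m-1}\big]_1,\qquad e=2g^{(m-1)}g^{(m)},\qquad w=2[g,g]_m .
\]
\item If $m=1$, then $g'(0)\geq\kappa^{3/2}$ and $\bar Y-g(0)\prec\delta$. So w.o.p.\ there is a point $u_*\prec\delta$ with $g(u_*)=\bar Y$. Let
\[
\mathcal Ea=\big[[a,g]_1,g\big]_0-\bar Y\,[a,g]_1,\qquad e=(g-\bar Y)g',\qquad w=[g,g]_1 .
\]
\end{itemize}
In both cases, w.o.p.,
\[
e(u_*)=0,\qquad \lambda:=e'(u_*)=w(u_*)\geq1/C .
\]
For $m\geq2$, this follows from \eqref{eq:gf} because $J_{m-1}(h)=0$. For $\ell>0$, put
\[
\Pi_\ell=\prod_{j=1}^{p-1}\Big(1-\frac{\mathcal E}{j\ell}\Big).
\]
If $a$ has at most $p$ letters, then $\Pi_\ell a$ is a linear combination of expressions with at most $r$ letters. Its coefficients depend only on $\ell$ and $\bar Y$. Define
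\[
\lambda_0=\widehat\Lambda(w),\qquad \lambda_{i+1}=\widehat\Lambda(\Pi_{\lambda_i}w),\qquad \ev(a)=\widehat\Lambda(\Pi_{\lambda_p}a).
\]

\begin{lemma}\label{le:eval}
Every expression $a$ with at most $p$ letters satisfies $\ev(a)-a(u_*)\prec\eta$.
\end{lemma}

\begin{proof}
Suppose that $\phi(u)=c(u-u_*)^j+O(|u-u_*|^{j+1})$ is smooth, with $j\geq1$. Then
\[
\mathcal E\phi(u)=j\lambda c(u-u_*)^j+O(|u-u_*|^{j+1}).
\]
So $1-\mathcal E/(j\lambda)$ raises the order of vanishing at $u_*$ from $j$ to $j+1$. It also preserves constants. Applying the factors of $\Pi_\lambda$ in turn, we see that $\Pi_\lambda a-a(u_*)$ vanishes to order $p$ at $u_*$. By \eqref{eq:L2},
\[
\Lambda(\Pi_\lambda a)-a(u_*)\prec N^{-1/2}.
\]

For $|\ell-\lambda|\leq\lambda/2$, the difference $\Pi_\ell a-\Pi_\lambda a$ is a combination of the functions $\mathcal E^ia$, $1\leq i<p$, with coefficients $O(|\ell-\lambda|)$. These functions vanish at $u_*$, so $\Lambda(\mathcal E^ia)\prec\delta$ by \eqref{eq:L1}. Together with Lemma~\ref{le:Lambda}, this gives
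\begin{equation}\label{eq:contraction}
\widehat\Lambda(\Pi_\ell a)-a(u_*)\prec\delta|\ell-\lambda|+\eta,
\end{equation}
uniformly in such $\ell$. We have $\lambda_0-\lambda\prec\delta+\eta$ by Lemma~\ref{le:Lambda} and \eqref{eq:L1}. Using \eqref{eq:contraction} $p$ times with $a=w$ yields $\lambda_p-\lambda\prec\delta^{p+1}+\eta\leq2\eta$. One more application of \eqref{eq:contraction} finishes the proof.
\end{proof}

\subsection{Construction of the estimator}

\emph{Rank $m\geq2$.} Put $\hat\theta_z(f)=\ev(g_f)$ for all $z$. Lemma~\ref{le:eval} gives
\begin{equation}\label{eq:high}
\hat\theta_z(f)-\E f(X_0)\prec\eta .
\end{equation}

\emph{Rank one.} Let $\mathcal Da=[a,g]_1=a'g'$. Then $\mathcal Dg=(g')^2$, and induction gives
\begin{align*}
\mathcal D^jg&=2(g')^jg^{(j)}+P_j(g',\dots,g^{(j-1)}), && j\geq2,\\
\mathcal D^jg_f&=(g')^jg_f^{(j)}+\sum_{i<j}P_{ij}(g',\dots,g^{(j)})\,g_f^{(i)}, && j\geq0,
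\end{align*}
with universal polynomials $P_j$ and $P_{ij}$. Evaluate these equations at $u_*$ for $j<p$. Since $g'(u_*)\geq1/C$, they form a triangular system for the derivatives of $g$ and $g_f$ at $u_*$. Its solution is a locally Lipschitz function of the left-hand sides.

Replace the left-hand sides with their estimates from Lemma~\ref{le:eval}, and solve, taking the positive root for $g'(u_*)$. We obtain estimates of $g^{(j)}(u_*)$ for $1\leq j<p$, and estimates $\hat g_f^{(j)}$ of $g_f^{(j)}(u_*)$ for $0\leq j<p$. All have error $O_\prec(\eta)$, and the latter are linear in $f$.

Next we estimate $\mu_1-u_*$. Let $y_j$ be the $j$th Taylor coefficient at $\bar Y$ of the local inverse of $g$. It is a polynomial in $1/g'(u_*)$ and $g'(u_*),\dots,g^{(j)}(u_*)$. So for $1\leq j<p$ we have plug-in estimates $\hat y_j=y_j+O_\prec(\eta)$. The function
\[
u\mapsto u-u_*-\sum_{j=1}^{p-1}y_j\,(g(u)-\bar Y)^j
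\]
vanishes to order $p$ at $u_*$, and $\Lambda$ maps the identity function to $\mu_1$. By \eqref{eq:L2} and Lemma~\ref{le:Lambda},
\[
\widehat\Delta:=\sum_{j=1}^{p-1}\hat y_j\,\widehat\Lambda\big((g-\bar Y)^j\big)=\mu_1-u_*+O_\prec(\eta).
\]
Here the powers of $g$ are formed with the bracket $[\cdot,\cdot]_0$.

Finally, summing \eqref{eq:cov} with $j=1$ gives
\[
\sigma^2=\frac{1}{c_0N^2}\sum_{|k|<N}(N-|k|)\gamma(k)=\frac{2N^{-D}}{(1-D)(2-D)}+O(N^{-1}).
\]
Let $\hat\sigma$ be the square root of the main term with $\hat D$ in place of $D$. Since $N^{-1}/\delta\leq N^{-1/2}$, Lemma~\ref{le:mD} gives $\hat\sigma-\sigma\prec\eta$. Define
\[
\hat\theta_z(f)=\sum_{j<p}\frac{\hat g_f^{(j)}}{j!}\,(\widehat\Delta+z\hat\sigma)^j .
\]
Uniformly in $|z|\leq\log N$, we have $\mu_1-u_*+z\sigma\prec\delta$. Taylor's formula at $u_*$ and the identity $\mu_1+z\sigma=\sigma(z-Z)$ yield
\begin{equation}\label{eq:one}
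\sup_{|z|\leq\log N}\big|\hat\theta_z(f)-g_f(\sigma(z-Z))\big|\prec\eta .
\end{equation}

\subsection{The weights and uniformity in $x$}

In both cases, $\hat\theta_z(f)$ is a linear combination of terms $\widehat\Lambda(a)$ in which $g_f$ occurs exactly once, as the leftmost letter. The coefficients are polynomials in $z$, do not depend on $f$, and are bounded w.o.p.\ for $|z|\leq\log N$. By \eqref{eq:bracket}, the leftmost letter sits at lag zero. Hence
\[
\hat\theta_z(f)=\frac1N\sum_{n=1}^NW_n(z)f(X_n),\qquad \sup_{|z|\leq\log N}\max_n|W_n(z)|\prec b^{r^2}.
\]
This defines the weights. By \eqref{eq:tuning}, \eqref{eq:high} and \eqref{eq:one}, the assertions for a single $f$ hold.

Let $x_0=-\infty$, $x_N=\infty$ and $x_i=F^{-1}(i/N)$ for $0<i<N$. The bounds \eqref{eq:high} and \eqref{eq:one} hold simultaneously for the indicators of $(-\infty,x_i]$. Let $f_i$ be the indicator of the open interval $(x_i,x_{i+1})$. Then $\E f_i(X_0)^2\leq1/N$, so $g_{f_i}=O(N^{-1/2})$ by Lemma~\ref{le:smooth}. By \eqref{eq:single},
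\[
\max_i\frac1N\sum_{n=1}^Nf_i(X_n)\prec N^{-1/2}.
\]
Uniformly for $x\in[x_i,x_{i+1})$, $|z|\leq\log N$ and $|u|\leq1$, it follows that
\[
|\widehat F_z(x)-\widehat F_z(x_i)|\prec b^{r^2}N^{-1/2}\leq\eta,\qquad |F_u(x)-F_u(x_i)|\leq CN^{-1/2}.
\]
This proves the uniform bounds. The last statement of (b) follows because $|Z|\leq\log N$ w.o.p. \qed

\section{Technical results and their proofs}\label{app:tech}

In this appendix, $b=\lceil N^\beta\rceil$ for an arbitrary fixed $\beta\in(0,1/2)$. A \emph{pattern of span} $T\geq1$ is a function $A$ of $(\xi_t)_{t\in\mathcal S}$, where $\mathcal S\subset b\ZZ\cap[0,T]$ contains zero and has bounded cardinality. We write $\|A\|_*$ for the $L^2$-norm of $A$ when its arguments are replaced with independent standard normal variables.

\begin{lemma}\label{le:smooth}
Let $\Psi_A(\Sigma,y)=\E A(\zeta+y)$, where $\zeta\sim N(0,\Sigma)$. Let $\Sigma$ range over the correlation matrices with $\|\Sigma-I\|\leq1/4$, and let $y$ range over a bounded set. Then $\Psi_A$ is smooth, and each of its partial derivatives, including $\Psi_A$ itself, is $O(\|A\|_*)$. Moreover,
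\[
\partial_{\Sigma_{ij}}\Psi_A=\partial_{y_i}\partial_{y_j}\Psi_A,\qquad i<j .
\]
\end{lemma}

\begin{proof}
Let $\varphi_\Sigma$ be the density of $\zeta$. Every derivative of $\varphi_\Sigma(x-y)$ in $(\Sigma,y)$ equals $\varphi_\Sigma(x-y)$ times a polynomial in $x$ with bounded coefficients. Since $2\Sigma^{-1}-I\geq\frac35I$, its square divided by $\varphi_I(x)$ has a fixed integrable majorant. The Cauchy--Schwarz inequality justifies differentiation under the integral and gives the bounds. The last identity holds for the density itself \citep{Plackett}.
\end{proof}

Since $\gamma(k)=O(b^{-D})$ for $k\geq b$, Lemma~\ref{le:smooth} applies to any bounded number of coordinates of $\xi$ at distinct multiples of $b$.

\begin{lemma}\label{le:two}
Let $A$ and $\tilde A$ be patterns of span $T$, with symbols $a$ and $\tilde a$ and with $\|A\|_*,\|\tilde A\|_*\leq C$. Fix $M\geq1$. There are functions $\psi_{l,j}=O(T^j)$ such that, for every multiple $k\geq2T$ of $b$, the symbol of $A_0\tilde A_k$ is
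\[
\sum_{0\leq l,j<M}\psi_{l,j}\,k^{-lD-j}+O\big(k^{-MD}+(T/k)^M\big),\qquad \psi_{l,0}=\frac{a^{(l)}\tilde a^{(l)}}{l!}.
\]
If both patterns depend only on $\xi_0$, then $\psi_{l,j}$ is a bounded multiple of $a^{(l)}\tilde a^{(l)}$.
\end{lemma}

\begin{proof}
The covariances between the two groups of coordinates are $\rho_{tt'}=\gamma(k+t'-t)$, with $|t'-t|\leq T$. By \eqref{eq:cov} and the binomial series,
\begin{equation}\label{eq:rho}
\rho_{tt'}=k^{-D}\Big(c_0+\sum_{1\leq j<M}e_j(t'-t)\,k^{-j}+O\big((T/k)^M\big)\Big),
\end{equation}
where the coefficients $e_j(t'-t)=O(T^j)$ do not depend on $k$.

Expand $\Psi_{A_0\tilde A_k}$ in $\rho$ around $\rho=0$, where it factorizes as $\Psi_A(y)\Psi_{\tilde A}(y')$. By Lemma~\ref{le:smooth}, the remainder of order $M$ is $O(k^{-MD})$, and the term of degree $l$ is
\[
\frac1{l!}\Big(\sum_{t,t'}\rho_{tt'}\,\partial_{y_t}\partial_{y'_{t'}}\Big)^l\,\Psi_A(y)\Psi_{\tilde A}(y').
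\]
The symbol is obtained by setting all coordinates of $y$ and $y'$ equal to $\sqrt{c_0}\,u$. Insert \eqref{eq:rho} and collect powers of $k$. The coefficient of $k^{-lD}$ arises from replacing every $\rho_{tt'}$ with $c_0$. Along the diagonal, $\sqrt{c_0}\sum_t\partial_{y_t}$ acts as $d/du$, which gives the formula for $\psi_{l,0}$. If each group has a single coordinate, the term of degree $l$ is $(\gamma(k)/c_0)^l\,a^{(l)}\tilde a^{(l)}/l!$. This proves the last assertion.
\end{proof}

Moment bounds of the following type go back to \citet{Taqqu77}. We need explicit dependence on the span, so we give a proof. It gains integrability by Ornstein--Uhlenbeck smoothing, a device also used by \citet{MPZ}.

\begin{lemma}\label{le:average}
Let $A=\prod_{t\in\mathcal S}f_t(X_t)$ be a pattern of span $T$ with symbol $a$, where $b\leq T\leq\sqrt N$. Suppose that $\|f_t(X_0)\|_q\leq C_q$ for all $t$ and $q$. Then, for $N-T\leq N'\leq N$,
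\[
\frac1N\sum_{n=1}^{N'}A_n-\Lambda(a)\prec\sqrt{T/N}.
\]
\end{lemma}

Since $\beta$ is arbitrary, the case $\mathcal S=\{0\}$ gives
\begin{equation}\label{eq:single}
\frac1N\sum_{n=1}^Nf(X_n)-\Lambda(g_f)\prec N^{-1/2}
\end{equation}
for admissible $f$.

\begin{proof}
The symbol of $c_0^{-j/2}H_j(\xi_0)$ is $u^j$. Hence the pattern
\[
R=A-\sum_{0\leq j<1/D}\frac{a^{(j)}(0)}{j!}\,c_0^{-j/2}H_j(\xi_0)
\]
has a symbol whose derivatives of order $j<1/D$ vanish at zero. All moments of $R$ are bounded, and so is $\|R\|_*$. The quantity in the lemma equals $N^{-1}\sum_{n\leq N}R_n$, apart from boundary terms of $L^q$-norm $O(T/N)$. Split the indices into $b$ residue classes modulo $b$, and let $S$ be the sum of $R_n$ over one class. It suffices to prove that
\begin{equation}\label{eq:class}
\|S\|_q\leq C_q\,b^{-1}\sqrt{NT\log N},\qquad q\geq2 .
\end{equation}

\emph{The second moment.} Apply Lemma~\ref{le:two} to $R_0R_k$ with $M=p$ and $u=0$. The terms with $j=0$ and $l<1/D$ vanish. All other terms, and the remainder, are $O(T/k)$. Thus $|\E R_0R_k|\leq CT/k$ for multiples $k\geq2T$ of $b$. For smaller $k$ it is bounded. The sum of $|\E R_0R_k|$ over multiples of $b$ with $|k|\leq N$ is therefore $O((T/b)\log N)$. This proves \eqref{eq:class} for $q=2$.

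\emph{An independent component.} For $i\neq0$, write
\[
\gamma(bi)=c_0b^{-D}(1+|i|)^{-D}+\epsilon_i .
\]
By \eqref{eq:cov}, $\sum_{i\neq0}|\epsilon_i|\leq Cb^{-D}$. Put $v=c_0b^{-D}+\sum_{i\neq0}|\epsilon_i|$. The sequence $(1+|i|)^{-D}$ is positive semidefinite, being a mixture of the sequences $e^{-s|i|}$. By diagonal dominance, the sequence equal to $v$ at zero and to $\gamma(bi)$ elsewhere is then positive semidefinite too. Along a residue class, we may therefore represent
\[
\xi_n=U_n+\sqrt{1-v}\,\zeta_n ,
\]
where $U$ is a stationary Gaussian sequence with variance $v=O(b^{-D})$, and the $\zeta_n$ are independent standard normal variables independent of $U$.

Given $U$, the variables $R_n-\E[R_n\mid U]$ are centred, and those with indices more than $T$ apart are independent. Split their sum into $O(T/b)$ sums, each with $O(N/T)$ conditionally independent terms. The Marcinkiewicz--Zygmund inequality, applied conditionally, gives
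\begin{equation}\label{eq:cond}
\|S-\E[S\mid U]\|_q\leq C_q\,\frac Tb\sqrt{\frac NT}=C_q\,b^{-1}\sqrt{NT}.
\end{equation}

\emph{The conditional expectation.} By Mehler's formula,
\[
\E[f_t(X_n)\mid U]=\sum_{l\geq0}\frac{J_l(f_t)}{l!}\,v^{l/2}H_l(U_n/\sqrt v).
\]
By hypercontractivity, the $l$th term has $L^q$-norm at most $C((q-1)v)^{l/2}$. As $v\leq CN^{-\beta/p}$, truncating the series at a fixed degree larger than $2p/\beta$ causes an error $O(N^{-1})$ in $L^q$.

The conditional expectation of $A_n$ factorizes, because its lags are distinct. The other terms of $R_n$ are polynomials. By H\"older's inequality, $\E[S\mid U]$ is thus within $O(1)$ in $L^q$ of a polynomial in $U$ of bounded degree. Hypercontractivity now gives
\[
\|\E[S\mid U]\|_q\leq C_q\big(\|\E[S\mid U]\|_2+1\big)\leq C_q\big(\|S\|_2+1\big).
\]
Together with \eqref{eq:cond} and the case $q=2$, this proves \eqref{eq:class}.
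\end{proof}

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}

We use Le Cam's two-point argument. Suppose that two members of the family have parameters at distance at least $2cv_N$, and that the laws of their samples are at total variation distance $\mathrm{TV}$. Then every estimator has error at least $cv_N$ with probability at least $(1-\mathrm{TV})/2$ under one of them. An interval with coverage $1-\alpha$ under both contains both parameters with probability at least $1-2\alpha-\mathrm{TV}$. In each construction below, Pinsker's inequality makes $\mathrm{TV}$ as small as we wish through the choice of a constant $t>0$.

Let $\Sigma_N$ be the covariance matrix of $N$ consecutive values of fractional Gaussian noise, and let $e_\lambda=(e^{in\lambda})_{n\leq N}$. We first show that
\begin{equation}\label{eq:CM}
e_\lambda^*\Sigma_N^{-1}e_\lambda\leq CN^D,\qquad |\lambda|\leq1/N .
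\end{equation}
For $\lambda=0$, this is classical \citep{Adenstedt}. The spectral density satisfies $\phi(\omega)\geq c|\omega|^{D-1}$ on $[-\pi,\pi]$. Let $(w_n)$ equal one on $\{1,\dots,N\}$ and decrease linearly to zero over $N$ steps on each side. Its Fourier transform satisfies $|\hat w(\omega)|\leq C\min\{N,1/(N\omega^2)\}$. Hence
\[
\int_{-\pi}^\pi\frac{|\hat w(\omega-\lambda)|^2}{\phi(\omega)}\,d\omega\leq CN^D .
\]
For $y\in\mathbb C^N$, Parseval's identity and the Cauchy--Schwarz inequality give $|y^*e_\lambda|^2\leq CN^D\,y^*\Sigma_Ny$. This is \eqref{eq:CM}.

\emph{Proof of (a).} Compare $u=0$ with $u=t\delta$. By \eqref{eq:CM}, the Kullback--Leibler divergence between the laws of $(\xi_n+t\delta)_{n\leq N}$ and $(\xi_n)_{n\leq N}$ is at most $Ct^2$. Applying $G$ cannot increase it. The two parameters differ by $|J_l(f)|(t\delta)^l(1+o(1))/l!$.

\emph{Proof of (b).} Let $\Phi$ be the standard normal law. The polynomials $H_1,\dots,H_m$ are linearly independent in $L^1(\Phi)$. So there is a measurable $\pi_0:\RR\to[1/4,1/2]$ of Hermite rank exactly $m$. Put $\pi_1=\pi_0+tN^{-1/2}$. Take the family of all $\{0,1\}$-valued $G$ whose Hermite coefficients of orders $1,\dots,m$ agree with those of $\pi_0$. It is regular of rank $m$.

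Let $\pi\in\{\pi_0,\pi_1\}$, and partition $\RR$ into intervals $I$ of length $2^{-k}$. We use Lyapunov's convexity theorem in the form given by \citet{DWW}: against finitely many non-atomic finite signed measures, a function with values in $[0,1]$ has the same integrals as some indicator function. It provides a set $B_k$ such that
\[
\int_{B_k\cap I}H_l\,d\Phi=\int_I\pi H_l\,d\Phi\qquad\text{for all $I$ and } 0\leq l\leq m .
\]
Thus $G=\ind_{B_k}$ belongs to the family and has mean $\int\pi\,d\Phi$.

As $k\to\infty$, the functions $\ind_{B_k}$ converge weak-$*$ to $\pi$ in $L^\infty(\Phi)$. The $N$-fold tensor products of $\ind_{B_k}$ and $1-\ind_{B_k}$ then converge weak-$*$ as well. Since $(\xi_n)_{n\leq N}$ has a density, the law of the sample converges, for fixed $N$, to the law of variables that are independent and Bernoulli$(\pi(\xi_n))$ given $\xi$. The divergence between the limit laws for $\pi_0$ and $\pi_1$ is at most $CN(tN^{-1/2})^2=Ct^2$. The means differ by $tN^{-1/2}$. Taking $k$ large completes the proof.

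\emph{Proof of (c).} Let $\xi$ be fractional Gaussian noise, and put $v=tN^{-D}/\log N$. Let $V$ be an independent centred stationary Gaussian sequence with covariances
\[
v\chi(k/N),\qquad \chi(x)=\Big(\frac{\sin(x/2)}{x/2}\Big)^2 .
\]
Its spectral measure has mass $v$ and is supported in $[-1/N,1/N]$. Since $\gamma_0(k)\geq ck^{-D}$,
\[
\frac{v\chi(k/N)}{\gamma_0(k)}\leq\frac{Ct}{\log N}\min\big\{(k/N)^D,(N/k)^{2-D}\big\}\leq\frac1{\log(2+k)}
\]
for small $t$. So $(\xi_n+V_n)^2$ belongs to the family with $s=1+v$, and $\xi_n^2$ belongs to it with $s=1$. Their means differ by $v$. By convexity and \eqref{eq:CM}, the divergence between the two samples is at most
\[
\tfrac12\E\big[V^\top\Sigma_N^{-1}V\big]\leq CvN^D=\frac{Ct}{\log N}.
\]
\qed

\section{Proofs for Section \ref{se:CI}}\label{app:CI}

We work on the event in Theorem~\ref{th:main}, intersected with $\{|Z|\leq\log N\}$ if $m=1$. It has overwhelming probability.

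\begin{proof}[Proof of Corollary \ref{co:band}]
Part (a) is immediate. For (b), if $|Z|\leq z_*$, then the choice $z=Z$ shows that the band contains $F$. This gives the lower bounds on the coverage. The bound on the width follows because $\partial_uF_u(x)$ is bounded and $\sigma\leq C\delta$.

For the upper bound, fix $x$ with $J_1(x)\neq0$. Such a point exists because $J_1(h)\neq0$. If $F^-(x)\leq F(x)\leq F^+(x)$, then
\begin{equation}\label{eq:sandwich}
\min_{|z|\leq z_*}F_{\sigma(z-Z)}(x)-2\varrho\leq F(x)\leq\max_{|z|\leq z_*}F_{\sigma(z-Z)}(x)+2\varrho .
\end{equation}
By continuity in $z$, there is a point $|z|\leq z_*$ with $|F_{\sigma(z-Z)}(x)-F(x)|\leq2\varrho$. For small $u$, we have $|F_u(x)-F(x)|\geq c|u|$ by \eqref{eq:gf}. Hence $|Z|\leq z_*+C\varrho/\sigma$. This event has probability $1-\alpha+O(\varrho/\sigma)$, and $\varrho/\sigma=O(N^{1/2-H+\eps})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:quantile}]
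In (a), we have $F-2\varrho\leq F^-\leq F\leq F^+\leq F+2\varrho$. Therefore
\[
q_\tau\in I_\tau\subset[F^{-1}(\tau-2\varrho),F^{-1}(\tau+2\varrho)],
\]
and the claim follows from $F'(q_\tau)>0$.

In (b), the lower bound follows from Corollary~\ref{co:band}. Suppose that $q_\tau\in I_\tau$. Since each $F_u$ is non-decreasing,
\[
\max_{|z|\leq z_*}F_{\sigma(z-Z)}(x)\geq\tau-2\varrho\quad(x>q_\tau),\qquad
\min_{|z|\leq z_*}F_{\sigma(z-Z)}(x)\leq\tau+2\varrho\quad(x<q_\tau).
\]
By Lemma~\ref{le:smooth}, $|F_u(x)-F_u(q_\tau)|\leq C|F(x)-F(q_\tau)|^{1/2}$ for $|u|\leq1$. Letting $x\to q_\tau$ and using $F(q_\tau)=\tau$, we obtain \eqref{eq:sandwich} at $x=q_\tau$. The rest of the argument is as above.
\end{proof}

\end{document}
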